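\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\rs}[1]{\mathsf{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}

\title{Darboux curves of algebraic hypergeometric functions\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of a differential equation with finite monodromy becomes a radical function on a suitable covering curve, called a Darboux curve. For algebraic Gauss hypergeometric functions, Vid\=unas found Darboux coverings of minimal degree 4, 6 or 12, and of genus 0 or 1. This article determines the minimal degree and the minimal genus of Darboux coverings for all algebraic hypergeometric equations of every order $n$. The minimal degree is at most $21n$ and the minimal genus is at most 5. Both bounds are attained. In particular, we find all hypergeometric equations that acquire a radical solution after a rational substitution.
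\end{abstract}

\section{Introduction}

The series ${}_nF_{n-1}$ solve the hypergeometric equation
\begin{equation}\label{hpg}
E:\qquad \prod_{j=1}^n(\theta+\beta_j-1)\,y=z\prod_{j=1}^n(\theta+\alpha_j)\,y,
\qquad \theta=z\frac{d}{dz}.
\end{equation}
The cases with finite irreducible monodromy were listed by Schwarz for $n=2$ and by Beukers and Heckman \cite{BH} for all $n$. The solutions tend to have very large algebraic degree. For instance, Chebyshev's series
\begin{equation}\label{cheb}
\sum_{k\ge0}\frac{(30k)!\;k!}{(15k)!\,(10k)!\,(6k)!}\,t^k
\end{equation}
is an ${}_8F_7$ of degree $483840$, with the Weyl group of $\rs E_8$ as monodromy group \cite{RV}.

Vid\=unas \cite{V1} proposed to express such functions by radicals on a covering curve. We call a function $y$ {\em radical} on a curve $C$ if $y'/y\in\CC(C)$. For algebraic $y$ this says that a power of $y$ is rational on $C$. Following \cite[Definition 3.1]{V1}, a covering $C\to\PP^1_z$ is a {\em Darboux covering} for $E$ if $\CC(C)=\CC(z,y'/y)$ for some solution $y\ne0$, and $C$ is then a {\em Darboux curve}. Every covering on which a solution becomes radical factors through a Darboux covering. We write $\delta(E)$ for the least degree and $\gamma(E)$ for the least genus of a Darboux covering.

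\begin{theorem}\label{bounds}
Suppose that $E$ has a Darboux covering, as it does when its solutions are algebraic. Then
\[
\delta(E)\le 21\,n,\qquad \gamma(E)\le5,
\]
and both bounds are attained.
\end{theorem}

This follows from Theorem \ref{main}, which gives the exact values for every equation. For the equation of (\ref{cheb}) they are $\delta=120$ and $\gamma=5$.

The closest earlier results are these.
\begin{itemize}
\item The tetrahedral, octahedral and icosahedral equations of order 2 are treated in \cite{V1}.
\item The equations of order 3 with projective monodromy ${\rm PSL}_2(7)$ are treated in \cite{V2,V3}, with explicit coverings of degrees 24 and 21.
\item The families attached to trinomial equations are studied by Kato and Noumi \cite{KN} and by Maier \cite{Mai}. Rational three-point coverings of degrees 27 and 28, related to the Weyl groups of $\rs E_6$ and $\rs E_7$, appear in the work of Roberts \cite{Rob}.
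\item The number $\delta$ is the least degree of an algebraic Riccati solution. Such degrees have been studied for $n\le5$ in the theory of Liouvillian solutions \cite{SU,Cor}. We claim no novelty for the values of $\delta$ in those orders.
\end{itemize}
The new contribution is the complete answer in all orders, above all the minimal genus, which requires a lower bound valid for every Darboux curve of a given equation. We do not compute equations for the new curves.

The method is to write the genus as a sum over the constituents of a permutation representation. This device is familiar from the genus zero problem \cite{Sco,GT}. Rigidity of $E$, in the sense of \cite{Katz}, makes some constituents contribute nothing. We then show that the remaining constituents cannot be avoided. For the largest groups this uses the fact that their roots form a projective design \cite{Hog}.

Section \ref{results} states the results. Section \ref{curves} develops the general theory, and \S\ref{comp} goes through the primitive groups. No computer calculation is used. The Appendix collects the quoted facts on hypergeometric groups and reflection groups.

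\section{Minimal coverings and hypergeometric formulas}\label{results}

Let $V$ be the solution space of $E$ and $H\subset {\rm GL}(V)$ the monodromy group. It is generated by the monodromy $A$ at $\infty$ and the inverse $B$ of the monodromy at $0$. The monodromy at $1$ is $S=A^{-1}B$, and $\rk(S-1)\le1$. Let $W$ be the group generated by the conjugates of $S$ in $H$, and let $G$ be the image of $H$ in ${\rm PGL}(V)$. The orders of $A$ and $B$ in $G$ are denoted by $a$ and $b$. We write $\Alt_m$, $\Sym_m$ for the alternating and symmetric groups, and $\Phi_m$ for the cyclotomic polynomials.

\subsection{Degrees and genera}

Reducible equations are referred to irreducible ones in Lemma \ref{reducible}.

\begin{theorem}\label{main}
Let $E$ be irreducible, and suppose that it has a Darboux covering.
\begin{enumerate}
\item[(i)] If $H$ is monomial, then $\delta(E)=n$ and $\gamma(E)=0$.
\item[(ii)] If $H$ is imprimitive but not monomial, then $V$ is induced along $z=t^k$ from a primitive hypergeometric equation $E'$ of order $n/k\ge2$. We have $\delta(E)=k\,\delta(E')$ and $\gamma(E)=\gamma(E')$.
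\item[(iii)] If $H$ is primitive and $n\ge2$, then $G$ is finite, and $\delta(E)$, $\gamma(E)$ are given in Table \ref{maintab}.
\end{enumerate}
One covering attains both minima, except when $E$ or $E'$ has $G={\rm PSL}_2(7)$ and $a=b=7$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|p{7.2cm}|}\hline
$n$ & $W$ & $|G|$ & $\delta$ & $\gamma$, with the unordered pairs $(a,b)$ \\ \hline
2 & & 12, 24, 60 & 4, 6, 12 & {\bf 1} if $G=\Alt_5$ and none of $A,B,S$ has order 2 in $G$; {\bf 0} otherwise\\ \hline
$\ge4$ & $\rs A_n$ & $(n+1)!$ & $n+1$ & {\bf 0}\\ \hline
3 & $G(3,3,3)$ & 36 & 6 & {\bf 0}\\
3 & $\rs H_3$ & 60 & 6 & {\bf 0}\\
3 & $G_{24}$ & 168 & 21 & {\bf 0}: (3,7), (4,7); \ {\bf 1}: (7,7)\\
3 & $G_{25}$ & 216 & 9 & {\bf 0}\\
3 & $G_{27}$ & 360 & 36 & {\bf 0}: (4,5); \ {\bf 1}: (5,5)\\ \hline
4 & $\rs D_4$ & 288 & 12 & {\bf 0}\\
4 & $\rs F_4$ & 1152 & 24 & {\bf 0}: (6,8), (4,12); \ {\bf 1}: (8,12)\\
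4 & $G_{29}$ & 1920 & 20 & {\bf 0}\\
4 & $\rs H_4$ & 7200 & 60 & {\bf 2}: (6,10), (4,15); \ {\bf 3}: (6,15);\newline {\bf 4}: (10,10); \ {\bf 5}: (10,15)\\
4 & $G_{31}$ & 11520 & 60 & {\bf 1}: (5,6); \ {\bf 2}: (5,12)\\
4 & $G_{32}$ & 25920 & 40 & {\bf 1} if $4\in\{a,b\}$, or if the spectrum of $A$ or $B$ is proportional to four consecutive sixth roots of unity; {\bf 2} otherwise\\ \hline
5 & $G_{33}$ & 25920 & 40 & {\bf 0} if $5\in\{a,b\}$; {\bf 1} otherwise\\ \hline
6 & $\rs E_6$ & 51840 & 27 & {\bf 0}\\
6 & $G_{34}$ & 6531840 & 126 & {\bf 3}: (7,8), (7,10), (8,10); \ {\bf 4}: (7,12);\newline {\bf 5}: (7,18), (8,18)\\ \hline
7 & $\rs E_7$ & 1451520 & 28 & {\bf 0}\\ \hline
8 & $\rs E_8$ & 348364800 & 120 & {\bf 2}: (10,12), (10,14);\newline {\bf 3}: (8,15), (12,14), (10,18), (10,24);\newline {\bf 4}: (12,15), (14,15), (12,18), (12,20);\newline {\bf 5}: (15,18), (15,20), (15,24), (15,30)\\ \hline
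\end{tabular}
\caption{Primitive equations. Where pairs $(a,b)$ are listed, no others occur. The groups $G_m$ carry their Shephard--Todd numbers.}\label{maintab}
\end{table}

Theorem \ref{bounds} follows at once. Equality $\delta=21n$ holds for $G_{34}$, which occurs by \cite[Table 8.3]{BH}. Equality $\gamma=5$ holds for (\ref{cheb}), where $(a,b)=(15,30)$. An equation has a radical solution after some substitution $z=\varphi(x)\in\CC(x)$ exactly when $\gamma=0$.

\subsection{Evaluations}

Suppose that $E$ is irreducible and $G$ is finite. Then one radical solution evaluates all the series solutions at $z=0$. Indeed, such a series $F$ spans an eigenspace of $B$, say for the eigenvalue $\lambda$. The branches of the radical solution span $V$, so some branch $y$ has a nonzero component along $F$. Let $r$ be the branching index of the corresponding point of the Darboux curve. Then $B^ry=\lambda^ry$, and therefore
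\[
F={\rm const}\cdot\sum_{k=0}^{r-1}\lambda^{-k}B^ky .
\]
The terms are values of one radical function at $r$ points of a fiber. When $r=1$ we get a product formula like those of \cite[\S2]{V1}. Here is an illustration for $\rs E_7$, with a covering of the minimal degree 28. Put
\[
P=1-84x+102x^2-20x^3+x^4,\qquad Q=1+15x-9x^2+x^3 .
\]
We prove in \S\ref{example} that near $x=0$
\begin{equation}\label{e7}
{}_7F_6\!\left(\left.
\begin{matrix}\frac3{14},\frac5{14},\frac12,\frac9{14},\frac{11}{14},\frac{13}{14},\frac{15}{14}\\[3pt]
\frac49,\frac59,\frac79,\frac89,\frac{10}9,\frac{11}9\end{matrix}\,\right|
-\frac{2^{15}\,7^7\,x\,Q^9}{3^{15}\,P^7}\right)=\frac{P^{3/2}}{Q^2}.
\end{equation}

The coverings in \cite{V1,V2} have a stronger property: they make the projective monodromy cyclic. For primitive equations of higher order this cannot be achieved in low genus.

\begin{proposition}\label{cyclic}
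Let $E$ be primitive of order $n\ge5$, with $G$ finite. Every covering that makes the projective monodromy cyclic has genus at least $2$.
\end{proposition}

\section{Darboux curves}\label{curves}

\subsection{Basic properties}

The function $y'/y$ determines the line $\CC y\subset V$. As $E$ is Fuchsian, this function is algebraic exactly when it has finitely many branches. Hence Darboux coverings correspond to the finite $H$-orbits $\Omega$ of lines in $V$. The degree is $|\Omega|$, and the genus $g(\Omega)$ is given by
\begin{equation}\label{hurwitz}
2g(\Omega)-2=|\Omega|-c(A)-c(B)-c(S),
\end{equation}
where $c$ counts the cycles on $\Omega$. We use this notation for any finite transitive $H$-set. Nothing changes if $A$ and $B$ are interchanged or multiplied by a common scalar.

For a representation $U$ of a finite quotient of $H$, put
\[
h(U)=\tfrac12\left(\dim U-\dim U^A-\dim U^B-\dim U^S\right)+\dim U^H .
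\]

\begin{lemma}\label{hlemma}
The function $h$ is additive and invariant under Galois conjugation. It satisfies
\[
0\le h(U)\le\tfrac12\rk(S-1\,|\,U),\qquad g(\Omega)=h(\CC[\Omega]).
\]
In particular, $g(\Omega)=0$ if $S$ acts on $\Omega$ trivially or as a transposition.
\end{lemma}
\begin{proof}
The first sentence is clear, and the formula for $g$ is (\ref{hurwitz}). Trivial summands have $h=0$, so we may assume $U^H=0$. Then the upper bound is immediate, and the lower bound is Scott's inequality (\S\ref{apphyp}).
\end{proof}

\begin{lemma}\label{levelt}
Let $A,B$ generate an absolutely irreducible group of matrices of size $\ge2$ over a field, with $\rk(A-B)=1$.
\begin{enumerate}
\item[(i)] Both matrices are cyclic, and their characteristic polynomials are coprime.
\item[(ii)] If they are orthogonal over $\FF_3$, the eigenvalues $\pm1$ have odd or zero multiplicities.
\item[(iii)] Over $\CC$, if both spectra are invariant under multiplication by some $\zeta\ne1$, the group is imprimitive.
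\end{enumerate}
\end{lemma}
\begin{proof}
These are standard arguments; compare \cite[\S\S3, 5]{BH}. An eigenspace of dimension $\ge2$ meets $\ker(A-B)$, which gives a common eigenvector. If $Av=\lambda v$ and $\phi B=\lambda\phi$, then $\phi(A-B)v=0$. So $Av=Bv$ or $\phi A=\phi B$, and again the group is reducible. This proves (i). Part (ii) follows, because unipotent Jordan blocks of even size occur in pairs in orthogonal groups. In (iii), Levelt's theorem gives a matrix conjugating $(A,B)$ to $(\zeta A,\zeta B)$. It is not scalar, and its generalized eigenspaces are permuted by the group.
\end{proof}

\begin{lemma}\label{primitive}
Let $H$ be primitive, with $n\ge2$ and with a finite orbit of lines. Then $G$ is finite, $W$ is a finite irreducible reflection group, $A$ and $B$ have simple spectra, and $h(\End V)=0$.
\end{lemma}
\begin{proof}
By Clifford's theorem, every normal subgroup of $H$ acts isotypically. The kernel of the action on the orbit is diagonalizable, hence scalar. So $G$ is finite, and $A,B,S$ are diagonalizable. The spectra are simple by Lemma \ref{levelt}. The reflection $S$ has finite order, so $W$ is finite. An isotypic group containing a reflection is irreducible. Finally, $2h(\End V)=n^2-2n-\big((n-1)^2+1\big)+2=0$.
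\end{proof}

\subsection{Reduction to primitive equations}

\begin{lemma}\label{reducible}
If $V$ has an invariant line, then $\delta=1$ and $\gamma=0$. Otherwise $V$ has a unique irreducible submodule. It is the monodromy representation of a hypergeometric equation with the same Darboux coverings as $E$.
\end{lemma}
\begin{proof}
The first claim is clear. If there is no invariant line, $S$ acts nontrivially on each irreducible submodule. Since $\rk(S-1)\le1$, there is only one such submodule, and it is hypergeometric by Levelt's theorem. The span of a finite orbit of lines is semisimple, because a normal subgroup of finite index acts on it diagonally. So this span is that submodule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii)]
Let $H$ permute the summands of $V=V_1\oplus\dots\oplus V_k$, with $k$ maximal. Since $\rk(S-1)\le1$, either $S$ preserves every summand, or the summands are lines and $S$ transposes two of them. If $k=n$, the summands form an orbit of genus 0 by Lemma \ref{hlemma}. No orbit is shorter, since every orbit spans $V$. This proves (i).

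Let $1<k<n$. Then $S$ acts nontrivially on just one summand, say $V_1$, and $A$ permutes the summands cyclically. The stabilizer $H_1$ of $V_1$ corresponds to the covering $z=t^k$. As a local system on the $t$-line, $V_1$ is singular only at $0$, $\infty$ and one root of $t^k=1$. Hence it belongs to a hypergeometric equation $E'$, which is primitive by the choice of $k$. Also $W=W_1\times\dots\times W_k$, where $W_i$ acts only on $V_i$.

Lines in $V_1$ give the same Darboux curves for $E$ as for $E'$, with degrees multiplied by $k$. It remains to show that other lines do no better. Let $\ell=[v_1+\dots+v_k]$ have a finite orbit $\Omega$. We may assume $v_1\ne0$. Let $\Omega'$ be the $H$-orbit of $[v_1]$, which is finite too. By Lemma \ref{primitive}, each $W_i$ is irreducible on $V_i$.

Suppose that $r$ of the $v_i$ are nonzero. This support has at least $k/r$ translates. The $H_1$-orbit of $\ell$ maps onto that of $[v_1]$. The fibers have at least $2^{r-1}$ elements, since no $W_i$ fixes a line in $V_i$. Therefore
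\[
|\Omega|\ge(k/r)\,2^{r-1}\delta(E')\ge k\,\delta(E').
\]
Define an equivariant map $\pi:\CC[\Omega]\to\CC[\Omega']$ by sending $[\sum w_i]$ to the sum of those $[w_i]$ that belong to $\Omega'$. For $x\in W_1$ we have $\pi(x\ell-\ell)=x[v_1]-[v_1]$, while the other $W_i$ fix $[v_1]$. So $W$ acts trivially on the cokernel of $\pi$. Lemma \ref{hlemma} gives $g(\Omega')=h({\rm im}\,\pi)\le g(\Omega)$.
\end{proof}

\subsection{Projectors and rational Darboux curves}

From now on $H$ is primitive and $G$ is finite. Fix a Hermitian form that is invariant up to scalars. Sending a line to its orthogonal projector gives an equivariant map $\CC[\Omega]\to\End V$. Let $\End_0V$ denote the traceless matrices. If $V$ is the complexification of a real representation, let $S^2_0V$ denote the symmetric traceless matrices. A {\em frame} is a set of $n$ orthogonal lines. Two frames are {\em unbiased} if $|\langle u,v\rangle|^2=1/n$ for all unit vectors $u$ from the first and $v$ from the second.

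\begin{lemma}\label{projector}
Let $\Omega$ be an orbit of lines.
\begin{enumerate}
\item[(i)] If $\End_0V$ is irreducible, it occurs in $\CC[\Omega]$. The same holds for $S^2_0V$ if $V$ is real and $n\ge3$.
\item[(ii)] If the lines of $\Omega$ are equiangular, then $g(\Omega)=0$.
\item[(iii)] If $\Omega$ is a union of mutually unbiased frames, permuted by $G$, then $g(\Omega)$ is the genus of the set of these frames.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A projector is not scalar. Its real part has rank at most 2, so is not scalar when $n\ge3$.

(ii) The projectors have Gram matrix $(1-t)I+tJ$, where $0\le t<1$ and $J$ is the matrix of ones. So $\CC[\Omega]$ embeds in $\End V$, and $h(\End V)=0$.

(iii) The combinations with coefficient sum zero on each frame embed in $\End V$, because different frames give orthogonal subspaces. The complement is the permutation module on the frames.
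\end{proof}

\subsection{Root lines of the largest groups}

\begin{lemma}\label{design}
Let $W$ be $G_{32}$, $G_{34}$ or $\rs E_8$, and let $\Omega_0$ be its set of $40$, $126$ or $120$ root lines. Then $\CC[\Omega_0]$ embeds in $\CC[\Omega]$ for every orbit $\Omega$ of lines. Hence $\delta=|\Omega_0|$ and $\gamma=g(\Omega_0)$.
\end{lemma}
\begin{proof}
We work with unit vectors, on the real sphere for $\rs E_8$ and on the complex sphere otherwise. Fix a root $\alpha'$. Apart from $1$ and $0$, the function $|\langle\alpha,\alpha'\rangle|^2$ on $\Omega_0$ takes the value $\frac13$ at 27 lines, $\frac14$ at 80 lines, or $\frac14$ at 56 lines, respectively. The mean of its cube is $\frac1{20}$, $\frac1{56}$ or $\frac1{64}$, the same as on the sphere. By the criterion in \S\ref{appgroups}, a product of three Hermitian forms has the same mean on $\Omega_0$ as on the sphere.

In particular, Hermitian forms (quadratic forms, for $\rs E_8$) restrict injectively to $\Omega_0$. The action on $\Omega_0$ has rank 3. Thus $\CC[\Omega_0]=1\oplus T\oplus U$ with irreducible summands, where $T$ is $\End_0V$ or $S^2_0V$. By Lemma \ref{projector}, $T$ occurs in $\CC[\Omega]$. It suffices to show that the stabilizer $K$ of any line $\ell$ fixes a nonzero vector of $U$.

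In the complex cases put $L=\ell$. For $\rs E_8$, let $L$ be the real line or plane spanned by the real and imaginary parts of vectors in $\ell$. Let $f(\alpha)$ be the squared length of the projection of $\alpha$ to $L$. This function is $K$-invariant. On the sphere it has a beta distribution, whose mean and orthogonal polynomial $q$ of degree 2 are as follows.
\[
\begin{array}{|l|c|c|c|}\hline
\text{case}&\text{distribution}&\text{mean}&q(t)\\ \hline
G_{32};\ \rs E_8\text{ with }\dim L=2&{\rm Beta}(1,3)&1/4&15t^2-10t+1\\
G_{34}&{\rm Beta}(1,5)&1/6&28t^2-14t+1\\
\rs E_8\text{ with }\dim L=1&{\rm Beta}(1/2,7/2)&1/8&40t^2-20t+1\\ \hline
\end{array}
\]
Averaging a form over all isometries preserving $L$ gives a combination of $1$ and $f$. Hence $q(f)$ is orthogonal to all forms on the sphere, and so also on $\Omega_0$. That is, $q(f)\in U^K$.

Suppose that $q(f)$ vanishes on $\Omega_0$. The roots of $q$ are conjugate quadratic irrationals, whereas the mean of $f$ on $\Omega_0$ is rational. So $f$ takes the two roots equally often, and its mean is $\frac13$, $\frac14$ or $\frac14$ in the three rows. This contradicts the table.
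\end{proof}

\section{Computation of the minimal coverings}\label{comp}

We prove Theorem \ref{main} (iii). The case $n=2$ is \cite[Lemma 3.3 and Table 1]{V1}. Let $n\ge3$. The quotient of $G$ by the image of $W$ is cyclic, and $W$ is generated by one $H$-class of reflections. By \S\ref{appgroups}, the possibilities are as follows.
\begin{itemize}
\item $W$ is primitive and $G$ is its image. Here $W\ne G_{26},\rs F_4$, since these groups are not generated by one of their classes of reflections. We scale $A$ and $B$ so that they lie in $W$.
\item $W=\rs F_4$, and $G$ contains its image with index 2.
\item $W$ is $G(3,3,3)$ or $\rs D_4$, and $A$ permutes its four or three frames without a fixed point. The index is then 2 or 3, respectively.
\end{itemize}
These are the rows of Table \ref{maintab}. The stabilizer in $G$ of a line is denoted by $K$. It acts faithfully on the tangent space of $\PP(V)$ at that line. By primitivity, every orbit has more than $n$ lines.

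\subsection{Groups with an obvious rational curve}

The groups $\rs A_n$, $\rs H_3$, $G_{25}$ and $\rs E_7$ act 2-transitively on $n+1$, 6, 9 and 28 equiangular lines. These are given by the vertices of the simplex, the diagonals of the icosahedron, the base points of the Hesse pencil and the minimal vectors of $\rs E_7^*$. By Lemma \ref{projector} (ii) these orbits have genus 0. The first one is clearly shortest. In the other three cases, counting dimensions identifies the nontrivial irreducible constituent with $S_0^2V$, $\End_0V$ and $S^2_0V$. So they are shortest by Lemma \ref{projector} (i).

For $\rs E_6$, the 27 lines through minimal vectors of $\rs E_6^*$ give the module $1\oplus V\oplus S^2_0V$. Its value of $h$ is at most $\frac12$, so the genus is 0. A subgroup of index less than 27 contains the simple subgroup $U_4(2)$, which is irreducible.

For $G(3,3,3)$, two of the four frames form an orbit of 6 lines. It has genus 0 by Lemma \ref{projector} (iii), as $S$ preserves each frame. A Sylow 3-subgroup of $W$ fixes no line, so all orbit lengths are divisible by 3. Hence $\delta=6$.

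\subsection{The Klein and Valentiner groups}

Here $G={\rm PSL}_2(7)$ or $\Alt_6$, and $S$ has order 2. Neither group is a quotient of a spherical or Euclidean triangle group. So $1/a+1/b<1/2$, which leaves the listed pairs.

The groups $\Alt_4$ and $7{:}3$ have no faithful representation of dimension 2. A Sylow 3-subgroup of $\Alt_6$ lifts to an irreducible group of order 27. Hence $K$ contains none of these, and it is conjugate into one of the groups below. Here $D_m$ is dihedral of order $m$, and $c_m$ counts the cycles of an element of order $m$ on $G/K$.
\[
\begin{array}{|c|c|cccc|}\hline
K\subset{\rm PSL}_2(7)&\text{index}&c_2&c_3&c_4&c_7\\ \hline
D_8&21&13&7&7&3\\ C_7&24&12&8&6&6\\ \Sym_3&28&16&10&8&4\\ \hline
\end{array}\qquad
\begin{array}{|c|c|ccc|}\hline
K\subset\Alt_6&\text{index}&c_2&c_4&c_5\\ \hline
D_{10}&36&20&10&8\\ D_8&45&25&13&9\\ \Sym_3&60&32&16&12\\ \hline
\end{array}
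\]
The groups $D_8$, $C_7$ on the left and $D_{10}$ on the right do fix lines. By (\ref{hurwitz}), the first rows have genus 0 for $(3,7)$, $(4,7)$ and $(4,5)$. For $(7,7)$ the three genera are $2,1,3$, in agreement with \cite{V2,V3} for the first two. For $(5,5)$ they are $1,2,3$.

\subsection{The groups $\rs D_4$, $\rs F_4$ and $\rs H_4$}\label{wreath}

In these cases $G=(\Gamma\times\Gamma)\rtimes\langle S\rangle$, with $\Gamma=\Alt_4,\Sym_4,\Alt_5\subset{\rm PGL}_2(\CC)$ respectively. The space $V$ consists of $2\times2$ matrices $M$. A pair $(x,y)$ acts by $M\mapsto xMy^{-1}$, and $S(M)=M-{\rm tr}(M)I$. Thus $S$ inverts the elements of ${\rm PGL}_2(\CC)$.

The set $\Omega_0=\Gamma$ is an orbit. On lines of invertible matrices, $\Gamma\times1$ acts freely. A line of matrices of rank one is a pair (image, kernel) in $\PP^1\times\PP^1$, and $S$ exchanges the two entries. Its orbit is $O\times O$ or $(O\times O')\cup(O'\times O)$, for $\Gamma$-orbits $O,O'\subset\PP^1$. These have at least $16$, $36$ or $144$ elements. Hence $\delta=|\Gamma|$.

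For $\Alt_4$, the orbit $\Omega_0$ consists of three unbiased frames, two of which are exchanged by $S$. So $\gamma=0$.

In the other two cases we may assume $A=(x,y)$. Then $(x,y)$ and $(y,x)$ generate $\Gamma\times\Gamma$. In particular $x,y$ generate $\Gamma$, and for $\Sym_4$ they have opposite parity. Their rotation angles differ, because $A$ has simple spectrum. Put $w=xy$. On $\Omega_0$, the element $B$ is conjugate to $m\mapsto wm^{-1}$. The fixed points of $B^{2j}$ correspond to the centralizer of $w^j$, and those of $B^{2j+1}$ to the square roots of $w^{2j+1}$. Burnside's lemma gives
\[
\begin{array}{lll}
\Sym_4:& c(S)=17,& c(B)=7,\ 5\ \text{ for }w\text{ of order }2,\ 4;\\
\Alt_5:& c(S)=38,& c(B)=16,\ 14,\ 10\ \text{ for }w\text{ of order }2,\ 3,\ 5.
\end{array}
\]
The element $A$ acts freely. Suppose that $x,y$ both have order 5. Then $w$ does not have order 5, since by Schwarz's list the three elements would be conjugate. But orders 2 and 3 give a negative genus in (\ref{hurwitz}). The remaining generating triples are these.
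\[
\begin{array}{|c|ccc|cccccc|}\hline
&\multicolumn{3}{c|}{\Sym_4}&\multicolumn{6}{c|}{\Alt_5}\\
\text{orders of }x,y;w&2,3;4&3,4;2&3,4;4&2,3;5&2,5;3&3,5;2&3,5;3&2,5;5&3,5;5\\ \hline
a,b&6,8&12,4&12,8&6,10&10,6&15,4&15,6&10,10&15,10\\
g(\Omega_0)&0&0&1&2&2&2&3&4&5\\ \hline
\end{array}
\]
It remains to show that no orbit $\Omega$ has smaller genus.

\medskip\noindent{\em Invertible matrices.}
We have $\CC[\Omega_0]=\bigoplus\End\rho$, summed over the irreducible representations $\rho$ of $\Gamma$, with $S$ acting by transposition. Let $R_j$ be the orthogonal representation of ${\rm PGL}_2(\CC)$ of dimension $2j+1$. Suppose that $\rho\subset R_j|_\Gamma$ and $2\dim\rho>2j+1$. Then the $\rho$-block of the invertible matrix $R_j(M)$ cannot vanish. This block is an equivariant map $\Omega\to\End\rho$, so $\End\rho$ occurs in $\CC[\Omega]$.

For $\Alt_5$ this applies to $\rho=R_2$ and to the 4-dimensional summand of $R_3$. The other nontrivial constituents are $\End R_1\subset\End V$ and its Galois conjugate, which have $h=0$. So $g(\Omega)\ge g(\Omega_0)$.

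For $\Sym_4$ it applies to the standard representation $\rho_3\subset R_2$. The constituents other than $\End\rho_3$ contribute at most $\frac12$ to $g(\Omega_0)$, by Lemmas \ref{hlemma} and \ref{primitive}. So for $(a,b)=(12,8)$ we have $h(\End\rho_3)>0$ and $g(\Omega)\ge1$.

\medskip\noindent{\em Matrices of rank one.}
Let $O_m$ be the orbit of $m$ points in $\PP^1$. For $\Alt_5$, the module $\CC[O_{12}]$ is $1+3+3'+5$, and each summand has a fixed vector under every cyclic subgroup. So every $\CC[O]$ contains $\CC[O_{12}]$, and $\CC[\Omega]$ contains $\CC[O_{12}\times O_{12}]$. On $O_{12}\times O_{12}$ we have $c(S)=78$. Also $c(A)=24,24,16$ for $a=6,10,15$, and $c(B)=36,26,18$ for $b=4,6,10$. In all six cases the genus is at least 8.

For $\Sym_4$ we need only consider $(a,b)=(12,8)$. On $O_6\times O_6$ the cycle numbers of $A,B,S$ are $6,7,21$, so the genus is 2. If $O\ne O_6$, then $\CC[O]$ contains $\rho_3$. So in the other cases $\CC[\Omega]$ contains $(\rho_3\otimes1)\oplus(1\otimes\rho_3)$, which has $h=\frac12(6-1-0-3)=1$.

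\subsection{The groups $G_{29}$ and $G_{31}$}

We use the description in \S\ref{appgroups}, with the normal subgroup $N\cong\FF_2^4$ of Pauli matrices. The subspace $K\cap N$ is isotropic, since anticommuting matrices have no common eigenvector. The $N$-orbit of the line has $16/|K\cap N|$ elements.

For $G_{29}$, the five frames labelled $(j\,6)$ are mutually unbiased, and $S$ transposes two of them. They form an orbit of 20 lines and genus 0. If $K\cap N\ne1$, this subspace has at least 5 conjugates, as an element of order 5 is irreducible on $N$. Then $|\Omega|\ge20$. Otherwise $16$ divides $|\Omega|$. The value 16 would give $K\cong\Sym_5$, which has no faithful representation of dimension 3. So $\delta=20$.

Now let $W=G_{31}$, and let $\Omega_0$ be the 60 root lines. Apply (\ref{hurwitz}) to the action on six letters. It shows that one of $A,B$, say $A$, maps to a 6-cycle, and that $B$ has two cycles. Since the image is $\Sym_6$, they have lengths 5 and 1. As $B$ centralizes no nontrivial element of $N$, we get $b=5$. It fixes no frame, so $c(B)=12$.

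The group $G$ contains the group $(\Sym_4\times\Sym_4)\rtimes C_2$ of \S\ref{wreath}, which contains $N$. Under it, $\Omega_0=(O_6\times O_6)\cup\Sym_4$. Hence $c(S)=21+17=38$. If $x$ has order 3, then $(x,1)$ fixes no frame, so its image has cycle type $(3,3)$. For odd $y$ the image of $(x,y)$ is therefore a 6-cycle. It follows that $A$ is conjugate to such a pair. If $y$ has order 2, then $a=6$ and $c(A)=6+4$. If $y$ has order 4, then $a=12$ and $c(A)=6+2$. Thus $g(\Omega_0)$ is 1 or 2, respectively.

Let $\sigma$ be one of the 15 nontrivial Hermitian Pauli matrices, and let $L\ni\sigma$ be a Lagrangian plane. Define $e_{\sigma,L}$ on $\Omega_0$ to be the eigenvalue of $\sigma$ on the frame of $L$, and $0$ elsewhere. The sums $\sum_Le_{\sigma,L}$ span $\End_0V$. The differences $e_{\sigma,L}-e_{\sigma,L'}$ span a module $U$ of dimension 30. Both are irreducible, since $G$ is transitive on the $\sigma$, and the stabilizer of $\sigma$ induces $\Sym_3$ on the three planes $L$. The rest of $\CC[\Omega_0]$ is the permutation module on the 15 frames. There the cycle numbers are $3,3,11$, so its genus is 0. Therefore $g(\Omega_0)=h(U)$.

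We claim that $U^K\ne0$ for every line $[v]$, where $|v|=1$. Put $p_\sigma=\langle\sigma v,v\rangle$. The projector onto $[v]$ is $\frac14(1+\sum p_\sigma\sigma)$. Its idempotence means that
\begin{equation}\label{pauli}
\sum_\sigma p_\sigma^2=3,\qquad p_\sigma=\sum_{L=\{1,\sigma,\tau,\sigma\tau\}}p_\tau\,p_{\sigma\tau}.
\end{equation}
The $K$-invariant function $f(\alpha)=|\langle v,\alpha\rangle|^2$ on $\Omega_0$ equals $\frac14(1+\sum p_\sigma e_{\sigma,L})$. The coefficient of $e_{\sigma,L}$ in $8f^2$ is $p_\sigma+p_\tau p_{\sigma\tau}$. If $U^K=0$, this coefficient does not depend on $L$. Then (\ref{pauli}) gives $p_\sigma=3p_\tau p_{\sigma\tau}$ for all $\sigma$ and $L$. So each $|p_\sigma|$ is $0$ or $\frac13$, and $\sum p_\sigma^2\le\frac{15}9<3$. This contradiction proves the claim, and $\gamma=g(\Omega_0)$.

We also get $|\Omega|\ge1+15+30$. If $K\cap N=1$, then $|\Omega|/16$ is the index of a subgroup of $\Sym_6$. It exceeds 2, so it is at least 6. If $K\cap N\ne1$, this subspace has 15 conjugates and $|\Omega|\ge15\cdot4$. Hence $\delta=60$.

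\subsection{The group $G_{32}$}

By Lemma \ref{design} we need only the genus of $\Omega_0$. Reduce modulo $\sqrt{-3}$. Then $\Omega_0=\PP^3(\FF_3)$, and $S$ is a transvection with $c(S)=22$. By Lemma \ref{levelt}, $A$ and $B$ act as companion matrices of coprime palindromic quartics. Up to $x\mapsto-x$ there are six such quartics.
\[
\begin{array}{|c|c|c||c|c|c|}\hline
\text{polynomial}&\text{cycles}&c&\text{polynomial}&\text{cycles}&c\\ \hline
(x-1)^4&1\;3^4\,9^3&8&(x^2+1)^2&2^2\,6^6&8\\
(x-1)^2(x^2+1)&1\;2^2\,3\;4^2\,12^2&8&x^4+1&4^{10}&10\\
\Phi_5&5^8&8&(x^2-1)^2&1^2\,2\;3^2\,6^5&10\\ \hline
\end{array}
\]
The genus is $10-\frac12(c(A)+c(B))$.

In the cases $(x^2+1)^2$ and $x^4+1$, the complex spectrum is {\em antipodal}, that is, invariant under $-1$. Indeed, a Galois automorphism over $\mathbb Q(\sqrt{-3})$ negates every eigenvalue.

Suppose that $A$ reduces to $(x^2-1)^2$. Then $A^6=1$, and the spectrum of $A$ consists of two cube roots of $1$ and two cube roots of $-1$. So it is either antipodal or formed by four consecutive sixth roots of unity. The spectrum of $B$ is not antipodal. In the first case this follows from Lemma \ref{levelt} (iii). In the second it follows from interlacing, since the spectrum of $A$ has a gap of half a circle. By coprimality $b=5$, and we scale so that $B$ has polynomial $\Phi_5$.

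If the spectrum of $A$ were antipodal and contained 1, it would contain one of $e^{\pm\pi i/3}$, contrary to interlacing. If it were antipodal without 1, we would get $\det S=1$, which is false. So it consists of consecutive roots. Conversely, a spectrum proportional to four consecutive sixth roots has projective order 6 and is not antipodal, so it belongs to $(x^2-1)^2$.

Thus at most one of $A,B$ has $c=10$, and this happens exactly under the condition in Table \ref{maintab}.

\subsection{The group $G_{33}$}

Here $G=U_4(2)$, and $a,b\ge5$ since the spectra are simple. Order 6 would give five distinct sixth roots of unity as eigenvalues. Then $1$ or $-1$ would have multiplicity 2 modulo $\sqrt{-3}$, against Lemma \ref{levelt} (ii). Hence $a,b\in\{5,9,12\}$.

By \cite{Atlas}, the maximal subgroups of $G$ have the permutation characters
\[
1+6+20,\quad 1+15b+20,\quad 1+15a+24,\quad 1+15b+24,\quad 1+20+24.
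\]
The character table gives these dimensions of fixed spaces.
\[
\begin{array}{|c|cccc|}\hline
&15a&15b&20&24\\ \hline
S&7&11&12&16\\ \text{order }5&3&3&4&4\\ \text{order }9\text{ or }12&3&1&2&4\\ \hline
\end{array}
\]
A proper subgroup of index below 40 is maximal, and its permutation character lacks $24=\End_0V$. So $\delta\ge40$. The parabolic subgroup $G(3,3,4)$ fixes a line and has index 40 in $G$. It contains 18 of the 45 reflections, so $S$ fixes at least 16 lines of this orbit. Its character is therefore $1+15b+24$, and its genus is $h(15b)$.

Now $h(15b)\ge0$ excludes $a=b=5$. If one of $a,b$ is 5, then $h(15b)=0$. Otherwise $h(15b)=h(15a)=1$ and $h(20)=2$. Then every maximal subgroup gives positive genus, and $\gamma=1$.

\subsection{The group $G_{34}$}

Again we need only $g(\Omega_0)$. Modulo $\sqrt{-3}$, the set $\Omega_0$ consists of the points of norm 1 for the form $\sum x_i^2$ on $\FF_3^6$. The group $W$ acts with trivial spinor norm. A nondegenerate space of dimension $1,\dots,5$ has the following numbers of points of norm 1:
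\begin{equation}\label{counts}
1,2,3,12,45\quad\text{if its discriminant is }1,\qquad 0,1,6,15,36\quad\text{if it is }-1 .
\end{equation}
A radical of dimension $r$ multiplies the number by $3^r$. In particular, $S$ fixes 46 points and $c(S)=86$.

The self-reciprocal polynomials over $\FF_3$ of degree $\le6$ without roots $\pm1$ are built from the following components. The signs are the discriminant of the component and the spinor norm of the isometry on it.
\[
(x^2+1)^k:(+,(-1)^k),\quad x^4+1:(+,-),\quad \Phi_5:(-,+),\quad\Phi_{10}:(-,-),\quad \Phi_7,\Phi_{14}:(+,+).
\]
In addition there are the sextic factors of $\Phi_{28}$, with signs $(+,-)$, and products of two mutually reciprocal cubics, with discriminant $-1$. The signs can be read off from signed permutation matrices and the lattices $\rs A_4$, $\rs A_6$. For $\Phi_{28}$ one takes the seventh power. On a component with eigenvalue $-1$ the spinor norm equals the discriminant, and with eigenvalue $1$ it is trivial.

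One of $A,B$, say $A$, has determinant 1 modulo $\sqrt{-3}$. By Lemma \ref{levelt} (ii), it has no eigenvalue $\pm1$. The total signs are $(+,+)$. So, up to $x\mapsto-x$, its polynomial is $\Phi_7$ or $(x^2+1)(x^4+1)$. For $B$, both $1$ and $-1$ have odd multiplicity.

Suppose that $B$ reduces to $(x^2-1)^3$. Then $B^6$ is scalar, so its complex spectrum is a regular hexagon. If $a=8$, both spectra are antipodal, against Lemma \ref{levelt} (iii). If $a=7$, we can scale the complex polynomials to $\Phi_7$ and $x^6-1$, since $\det S=-1$. Levelt's theorem then gives the group $\Sym_7$. So this case does not occur.

The remaining polynomials, up to $x\mapsto-x$, are listed below. The signs determine the discriminants of all components. So (\ref{counts}) gives the number of fixed points of the $k$th power for each proper divisor $k$ of the order, and Burnside's lemma gives $c$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
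&\text{polynomial}&\text{order}&k&\text{fixed points}&c\\ \hline
A&\Phi_7&7&1&0&18\\
&(x^2+1)(x^4+1)&8&1,2,4&0,2,14&18\\ \hline
B&(x^2-1)(x^4+1)&8&1,2,4&0,2,14&18\\
&(x^2-1)\Phi_5&10&1,2,5&1,1,46&18\\
&(x^2-1)(x^2+1)^2&12&1,2,3,4,6&2,2,2,18,14&16\\
&(x-1)^3(x+1)(x^2+1)&12&1,2,3,4,6&0,2,6,18,14&16\\
&(x-1)^5(x+1)&18&1,2,3,6,9&1,3,10,18,46&14\\ \hline
\end{array}
\]
Coprimality excludes $(a,b)=(8,8)$ and $(8,12)$. The genus is $12-\frac12c(B)$, as claimed.

\subsection{The group $\rs E_8$}

Here $S$ fixes 64 root lines, so $c(S)=92$. One of $A,B$, say $B$, has determinant $-1$. Its polynomial is then $(x^2-1)f$, and $A$ has no eigenvalue $\pm1$. Both polynomials are squarefree. By Carter's list \cite{Car}, up to $x\mapsto-x$, the polynomial of $A$ is $\Phi_{30}$, $\Phi_{24}$, $\Phi_{20}$ or $\Phi_3\Phi_9$. Also up to $x\mapsto -x$, the polynomial $f$ is $\Phi_3\Phi_4\Phi_6$ or one of the eight in Table \ref{e8tab}.

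The polynomial $\Phi_3\Phi_9$ interlaces only with $f=\Phi_7,\Phi_4\Phi_8,\Phi_4\Phi_5$. By Levelt's theorem these give $\Sym_9$. For the other three we impose interlacing and discard pairs of even polynomials, by Lemma \ref{levelt} (iii). Up to a common sign, this leaves the 15 pairs with an entry in Table \ref{e8tab}.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|l|c|ccc|}\hline
f&B&b&\text{cycles of }B\text{ on }\Omega_0&c(B)&\Phi_{30}&\Phi_{24}&\Phi_{20}\\ \hline
\Phi_{18}&\rs E_7&18&9^7\mid1\mid2\;18^3&12&5&4&3\\
\Phi_7&\rs A_6+\rs A_1&14&1\;7^3\,14\mid7^6\,14^3&14&4&3&2\\
\Phi_4\Phi_8&\rs A_7&8&4\;8^4\mid4\;8^{10}&16&3&&\\
\Phi_4\Phi_5&\rs A_4+\rs A_3&20&2\;4\;5^2\,20\mid4\;5^2\,10\;20^3&12&5&4&\\
\Phi_3\Phi_5&\rs A_4+\rs A_2+\rs A_1&30&5^2\mid1\;3\;6\mid5\;15\;30\mid10^2\,15^2&12&5&&\\
\Phi_3\Phi_{12}&\rs E_6+\rs A_1&12&6^2\,12^2\mid1\;2\mid3\;6\;12^6&14&4&&2\\
\Phi_3\Phi_8&\rs D_5+\rs A_2&24&4^3\,8\mid3^2\mid6\;24\mid8^2\,24^2&12&5&&3\\
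\Phi_4\Phi_{12}&\rs D_7&12&6^5\,12\mid2\;12\mid4\;12^5&14&4&&\\ \hline
\end{array}
\]
\caption{Type $\rs E_8$. The last three columns give the genus for each polynomial of $A$.}\label{e8tab}
\end{table}

The elements $A$ are regular in the sense of \cite{Spr}, so they act freely on the roots. A power of each is $-1$. Thus $a=15,12,10$ and $c(A)=8,10,12$ for $\Phi_{30},\Phi_{24},\Phi_{20}$.

The element $B$ is a Coxeter element of the indicated parabolic subsystem. Its polynomial determines its class, except that there is also a non-parabolic $\rs A_7$. That subsystem has index 2 in its saturation. So $B-1$ would have rank at most 6 modulo 2, against Lemma \ref{levelt} (i).

The cycles are computed from the usual decompositions of the 120 root lines, indicated by the bars in the table.
\begin{itemize}
\item Row 1 uses $63+1+56$, under $\rs E_7+\rs A_1$.
\item Rows 2--4 use the 36 pairs and 84 triples of nine letters, under $\rs A_8$.
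\item Row 5 uses $10+10+5\cdot10+10\cdot5$, under $\rs A_4+\rs A_4$.
\item Row 6 uses $36+3+27\cdot3$, under $\rs E_6+\rs A_2$.
\item Row 7 uses $20+6+\frac12(10\cdot6)+16\cdot4$, under $\rs D_5+\rs A_3$.
\item Row 8 uses $42+14+64$, under $\rs D_7$.
\end{itemize}
The genus is $15-\frac12(c(A)+c(B))$. Together with Lemma \ref{design}, this finishes the proof of Theorem \ref{main}. \qed

\subsection{Coverings with cyclic monodromy}

\begin{proof}[Proof of Proposition \ref{cyclic}]
It suffices to treat $\Omega=G/K$ with $K$ cyclic. Suppose that a cyclic subgroup $X\ne1$ has $\nu$ conjugates. At most one of them lies in $K$, so $X$ fixes at most $|\Omega|/\nu$ points.

The spectra are simple, so $a,b\ge n$. Lemma \ref{levelt} (iii) excludes $a=b=n$. Therefore $\sum(1-1/m)\ge\frac12+\frac45+\frac56=\frac{32}{15}$, summed over the orders $m$ of $S,A,B$. For $\Sym_N$ with $N\ge7$ we have $\nu\ge21$, as one sees from subgroups of prime order. For the five exceptional groups, the normalizer of $X$ does not contain the simple socle, so $\nu\ge27$ by \cite{Atlas}. Burnside's lemma and (\ref{hurwitz}) give
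\[
2g-2\ge|\Omega|\left(\tfrac{20}{21}\cdot\tfrac{32}{15}-2\right)>0 .
\]
For $\Sym_6$ the orders are $2,5,6$. Subgroups of orders $2,3,5,6$ have at least $15,20,36,60$ conjugates. So $2g-2\ge|\Omega|\,(1-\frac8{15}-\frac29-\frac15)>0$.
\end{proof}

\subsection{Computation of the evaluation (\ref{e7})}\label{example}

Shioda \cite{Shi} identifies the coefficients of the semi-universal deformation
\[
Y^2=X^3+X(T^3+p_1T+p_0)+q_4T^4+\dots+q_1T+q_0
\]
with basic invariants of $\rs E_7$ on $\CC^7$. A smooth member has 56 sections with $\deg_TX=1$ and $Y=\kappa T^2+\cdots$. The 56 values of $\kappa$ are the linear forms on $\CC^7$ given by the minimal vectors of $\rs E_7^*$.

Set all coefficients to zero except $q_0$ and $q_1$, which have degrees 18 and 14. Write $X=\kappa^2T+\kappa^6/x$. Comparing coefficients gives
\[
q_0=\frac{\kappa^{18}P}{64x^4},\qquad q_1=-\frac{\kappa^{14}Q}{8x^3},\qquad
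z:=\frac{7^7q_1^9}{3^{15}q_0^7}=-\frac{2^{15}\,7^7\,x\,Q^9}{3^{15}P^7}.
\]
For $q_0q_1\ne0$ the surface is singular only when $z=1$. It then has a single ordinary double point, at $(X,T)=(3s^3,-3s^2)$, where $q_1=-81s^7$ and $q_0=-189s^9$. So for $q_0=1$, the coordinates on $\CC^7$ are algebraic functions of $z$ whose monodromy at $z=1$ is a reflection.

At $z=0$ and $z=\infty$, they expand in the monomials $q_1^kq_0^{(1-14k)/18}$ and $q_0^jq_1^{(1-18j)/14}$, with $k,j\ge0$. The limit points are regular eigenvectors of elements with polynomials $\Phi_2\Phi_{18}$ and $\Phi_2\Phi_{14}$. Comparing eigenvalues, the local exponents are at least
\[
\tfrac k9\ \ (k=0,1,2,3,4,6,7)\ \text{ at }0,\qquad
\tfrac{18j-1}{126}\ \ (j=0,\dots,6)\ \text{ at }\infty,
\]
and are congruent to these numbers modulo $\mathbb Z$. The spectra of $A$ and $B$ are disjoint, so the monodromy is irreducible. Thus the coordinates satisfy a Fuchsian equation of order 7. Its exponents at $z=1$ are at least $0,1,\dots,5,\frac12$.

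These lower bounds add up to 21. By the Fuchs relation they are exact, and there are no apparent singularities. With six holomorphic solutions at $z=1$ of exponents $0,\dots,5$, the coefficients have at most simple poles there. So the equation is hypergeometric. Near $x=0$, the solution $\kappa=(64x^4/P)^{1/18}$ is $z^{2/9}$ times a power series in $z$. Dividing by $z^{2/9}$ and normalizing gives (\ref{e7}). \qed

\section{Appendix}

\subsection{Hypergeometric groups}\label{apphyp}

The first three facts are in \cite[\S\S2--4]{BH}.
\begin{itemize}
\item The eigenvalues of $A$ and $B$ are $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$, and $\rk(A-B)\le1$. The group $H$ is irreducible exactly when the two spectra are disjoint.
\item (Levelt's theorem.) An irreducible pair $A,B\in{\rm GL}_n(\CC)$ with $\rk(A-B)=1$ is determined up to conjugacy by its two spectra. In particular, it is the monodromy of an equation (\ref{hpg}).
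\item If $H$ is finite and irreducible, the two spectra interlace on the unit circle.
\item (Scott's inequality \cite{Sco}.) Let $g_1,g_2,g_3$ generate a finite group, with $g_1g_2g_3=1$. If a complex representation $U$ has no invariants, then $\sum{\rm codim}\,U^{g_i}\ge2\dim U$.
\end{itemize}

\subsection{Reflection groups}\label{appgroups}

We refer to \cite{LT,Atlas} for the groups and to \cite[\S3]{BMM} for their normalizers. Let $W$ be a finite irreducible reflection group of rank at least 3.
\begin{itemize}
\item If $W$ is primitive, it is $\rs A_n$ with $n\ge4$, or one of $G_{23},\dots,G_{37}$. These include $\rs H_3$, $\rs F_4$, $\rs H_4$, $\rs E_6$, $\rs E_7$, $\rs E_8$. The normalizer is $\CC^*W$, except that for $\rs F_4$ it is twice as large and fuses the two classes of reflections.
\item If $W$ is imprimitive, it has a unique system of imprimitivity, with two exceptions. The group $G(3,3,3)$ has four and $\rs D_4$ has three. They are mutually unbiased frames. The normalizer modulo $\CC^*W$ acts on them faithfully, as $\Alt_4$ or $\Sym_3$.
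\item The projective image of $G_{31}$ is the normalizer of the group $N\cong\FF_2^4$ of tensor products of two Pauli matrices. The quotient is ${\rm Sp}_4(2)\cong\Sym_6$. The 60 root lines are the eigenframes of the 15 Lagrangian planes in $N$. The reflections of each frame map to one transposition, and two frames are unbiased if their transpositions do not commute. The image of $G_{29}$ is the preimage of $\Sym_5$.
\item The groups $G_{32}$, $G_{33}$, $G_{34}$ preserve Eisenstein lattices and are absolutely irreducible modulo $\sqrt{-3}$. The group $G_{32}=C_3\times{\rm Sp}_4(3)$ maps onto ${\rm Sp}_4(3)$. The other two map to orthogonal groups over $\FF_3$. The kernels are scalar. The group $\rs E_8$ is absolutely irreducible modulo 2.
\item The groups $G_{32}$, $G_{34}$, $\rs E_8$ act with rank 3 on their root lines.
\end{itemize}
Finally, we use the following criterion \cite{Hog}. Let a finite set of real or complex lines have the same mean of $|\langle\alpha,\alpha'\rangle|^{6}$, taken over pairs of unit vectors, as the sphere. Then it is a projective 3-design: every product of three quadratic, respectively Hermitian, forms has the same mean on the set as on the sphere.

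\begin{thebibliography}{BMM}\small
\bibitem[Atl]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson, {\em Atlas of Finite Groups}, Oxford University Press, 1985.
\bibitem[BH]{BH} F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, {\em Invent. Math.} 95 (1989), 325--354.
\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, J. Michel, Towards spetses I, {\em Transform. Groups} 4 (1999), 157--218.
\bibitem[Car]{Car} R.~W. Carter, Conjugacy classes in the Weyl group, {\em Compositio Math.} 25 (1972), 1--59.
\bibitem[Cor]{Cor} O. Cormier, On Liouvillian solutions of linear differential equations of order 4 and 5, {\em Proc. ISSAC 2001}, ACM, 2001.
\bibitem[GT]{GT} R.~M. Guralnick, J.~G. Thompson, Finite groups of genus zero, {\em J. Algebra} 131 (1990), 303--341.
\bibitem[Hog]{Hog} S.~G. Hoggar, $t$-designs in projective spaces, {\em European J. Combin.} 3 (1982), 233--254.
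\bibitem[Kat]{Katz} N.~M. Katz, {\em Rigid Local Systems}, Princeton University Press, 1996.
\bibitem[KN]{KN} M. Kato, M. Noumi, Monodromy groups of hypergeometric functions satisfying algebraic equations, {\em Tohoku Math. J.} 55 (2003), 189--205.
\bibitem[LT]{LT} G.~I. Lehrer, D.~E. Taylor, {\em Unitary Reflection Groups}, Cambridge University Press, 2009.
\bibitem[Mai]{Mai} R.~S. Maier, The uniformization of certain algebraic hypergeometric functions, arXiv:0906.3485.
\bibitem[Rob]{Rob} D.~P. Roberts, An $ABC$ construction of number fields, in {\em Number Theory}, CRM Proc. Lecture Notes 36, AMS, 2004.
\bibitem[RV]{RV} F. Rodriguez Villegas, Mixed Hodge numbers and factorial ratios, arXiv:1907.02722.
\bibitem[Sco]{Sco} L.~L. Scott, Matrices and cohomology, {\em Ann. of Math.} 105 (1977), 473--492.
\bibitem[Shi]{Shi} T. Shioda, Construction of elliptic curves with high rank via the invariants of the Weyl groups, {\em J. Math. Soc. Japan} 43 (1991), 673--719.
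\bibitem[Spr]{Spr} T.~A. Springer, Regular elements of finite reflection groups, {\em Invent. Math.} 25 (1974), 159--198.
\bibitem[SU]{SU} M.~F. Singer, F. Ulmer, Liouvillian and algebraic solutions of second and third order linear differential equations, {\em J. Symbolic Comput.} 16 (1993), 37--73.
\bibitem[V1]{V1} R. Vid\=unas, Darboux evaluations of algebraic Gauss hypergeometric functions, arXiv:math/0504264.
\bibitem[V2]{V2} R. Vid\=unas, Darboux evaluations for hypergeometric functions with the projective monodromy ${\rm PSL}(2,\FF_7)$, arXiv:1808.04524.
\bibitem[V3]{V3} R. Vid\=unas, Dihedral evaluations of hypergeometric functions with the Kleinian projective monodromy, arXiv:1809.01502.
\end{thebibliography}

\end{document}
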